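\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Step-up Testing under Positive Dependence with the Hybrid Hochberg--Hommel Procedure, Allowing Weights and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hybrid Hochberg--Hommel procedure of Gou, Tamhane, Xi and Rom rejects everything that Hochberg's procedure rejects, and sometimes more. Its control of the family-wise error rate was proved for independent $p$-values, whereas the evidence under positive dependence came from simulation. In this paper we prove that it controls the error rate under positive regression dependence, for any number of hypotheses and at any level. We also prove that, under this assumption, it is the unique most powerful valid improvement of Hochberg's procedure in its class. In particular, Rom's procedure can exceed its level with three or more hypotheses, even for $\mathrm{MTP}_2$ $p$-values. The validity proof extends to weights and to arbitrary graphical testing strategies, giving a polynomial-time step-up improvement of every Bonferroni-based graphical procedure.
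\end{abstract}

\section{Introduction}

A confirmatory clinical trial usually tests several hypotheses, on different endpoints or doses, and must control the family-wise error rate (FWER), the probability of rejecting any true hypothesis. The test statistics share patients or a control arm and tend to be positively correlated. A procedure for this setting therefore needs a guarantee under positive dependence.

The procedures of \citet{hochberg} and \citet{hommel} have such a guarantee. Both rest on the test of \citet{simes}, which is valid for multivariate totally positive ($\mathrm{MTP}_2$) statistics \citep{sarkar} and, more generally, under positive regression dependence \citep[PRDS,][]{by}.

Hochberg's procedure is conservative under independence, and two well-known modifications use up some or all of the spare level. \citet{rom} enlarged the critical constants. \citet{gtxr} introduced a class of hybrid procedures, which use one constant to decide when to stop and another to decide what to reject, and recommended a member with constants in closed form. They proved FWER control under independence and reported simulations under dependence. These modifications reject in cases where the Simes test does not, so the Simes inequality cannot justify them. To our knowledge, it has remained open whether they are valid under PRDS.

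Table \ref{tab:fwer} shows that calibration under independence does not decide the question. With three true hypotheses, Rom's procedure and the hybrid procedure are both exact under independence. Under a positively dependent law constructed in Section \ref{sec:opt}, the hybrid procedure is still exact and Rom's procedure exceeds its level. The excess is about $0.00015$, which a simulation would easily miss.

\begin{table}[!htbp]
\caption{Exact FWER at level $5\%$ with three true hypotheses, rounded to three decimals.}\label{tab:fwer}
\centering
\begin{tabular}{r|ccc}
\toprule
 & Hochberg & Rom & Hybrid\\
\midrule
Independent & 4.941\% & 5.000\% & 5.000\%\\
$\mathrm{MTP}_2$ law $Q_{3,\alpha/2}$ & 4.985\% & 5.015\% & 5.000\%\\
\bottomrule
\end{tabular}
\end{table}

A related difficulty arises when hypotheses differ in importance. The graphical procedures of \citet{bretz09} handle this with weighted Bonferroni tests. Weighted Simes tests can be substituted \citep{bretz11}, at the price of working with the closed family of intersection hypotheses. \citet{tl} showed that the direct step-up counterparts of weighted Holm procedures can lose error control or monotonicity.

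In this work, we settle the validity question for every improvement of Hochberg's procedure in the hybrid class. The recommended procedure is valid under PRDS, and raising any constant that affects its decisions destroys validity. We prove the positive half for an arbitrary graph of hypotheses. The only dependence inequality we use is a known lemma from the false discovery rate literature. What is new is the choice of thresholds to which it is applied.

We recall the hybrid procedure in Section \ref{sec:hyb} and closed testing with graphs in Section \ref{sec:ct}. Section \ref{sec:ss} gives the single-step procedure and the main theorem, and Section \ref{sec:it} an iterative extension. Section \ref{sec:opt} shows that the constants are optimal, and Section \ref{sec:ex} gives examples. All proofs are in the supplementary material at the end of the paper.

\section{The Hybrid Procedure}\label{sec:hyb}

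Suppose we have $m\ge2$ hypotheses $H_j$, $j\in F=\{1,\ldots,m\}$, with $p$-values $P_j$ and ordered values $P_{(1)}\le\cdots\le P_{(m)}$. Fix a level $\alpha\in(0,1)$.

A procedure in the class of \citet{gtxr} is given by nonincreasing sequences $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ with $b_i\le a_i$. It finds the first $i$ for which $P_{(m-i+1)}\le a_i$ and rejects all $H_j$ with $P_j\le b_i$. If there is no such $i$, it rejects nothing. We denote it by $\mathrm{SU}(a,b)$. The value of $a_m$ does not affect the rejections.

Hochberg's procedure has $a_i=b_i=\alpha/i$. Rom's procedure also has $a_i=b_i$, with first three values $\alpha$, $\alpha/2$ and $\alpha/3+\alpha^2/12$. By \emph{the hybrid procedure} we mean the recommended zeroth-order version,
\begin{equation}\label{eq:hyb}
a_i=\frac{i+1}{2i}\,\alpha,\qquad b_i=\frac{\alpha}{i}.
\end{equation}
Thus $a_i$ is the midpoint of $b_i$ and $\alpha$.

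Let $N\subseteq F$ index the true hypotheses and write $P_N=(P_j)_{j\in N}$. A set $D$ is decreasing if $p\in D$ and $p'\le p$ coordinatewise imply $p'\in D$.

\begin{assumption}\label{as}
For every $j\in N$, we have $\Pr(P_j\le t)\le t$ for all $t\in[0,1]$. For every $j\in N$ and every decreasing Borel set $D\subseteq[0,1]^N$, the probability $\Pr(P_N\in D\mid P_j\le t)$ is nonincreasing in $t$ wherever it is defined.
\end{assumption}

For valid $p$-values, Assumption \ref{as} follows from PRDS. It covers independence, $\mathrm{MTP}_2$ laws, and one-sided tests based on jointly normal statistics with nonnegative correlations \citep{by}. It places no restriction on the $p$-values of false hypotheses. We use it only through the following inequality of \citet{br}, which abstracts the argument of \citet{by}.

\begin{prop}\label{prop:br}
Under Assumption \ref{as}, let $j\in N$, and let $\tau=\tau(P_N)$ be a measurable, coordinatewise nonincreasing function taking finitely many values in $(0,1]$. Then $\mathbb{E}\left[\ind\{P_j\le\tau\}/\tau\right]\le1$.
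\end{prop}

\section{Closed Testing}\label{sec:ct}

Closed testing \citep{mpg} assigns a local test to each $I\subseteq F$, and rejects $H_j$ when the local tests of all $I\ni j$ reject. Its FWER is at most the rejection probability of the single local test of $N$.

Graphs are a convenient way to weight the local tests \citep{bretz09}. A graph consists of weights $w_j\ge0$ with $\sum_jw_j\le1$, and transition weights $g_{jk}\ge0$ with $g_{jj}=0$ and $\sum_kg_{jk}\le1$. Consider the Markov chain on $F$ with initial law $w$ and transition matrix $g$, killed with the remaining probability. Visits at time zero count as visits. For $K\subseteq F$ and distinct $l,k\in K$, define
\begin{align*}
w_k(K)&=\Pr(\text{the chain visits $K$, and does so first at $k$}),\\
g_{lk}(K)&=\Pr(\text{the chain started at $l$ visits $K\setminus\{l\}$, and does so first at $k$}).
\end{align*}
These are the weights of the graph left after deleting the nodes outside $K$ by the usual updating rule. The Bonferroni-based graphical procedure starts with $K=F$, and repeatedly rejects and deletes any $j\in K$ with $P_j\le\alpha w_j(K)$.

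For $O\subseteq F$ and $j\notin O$, put
\begin{align*}
u_j(O)&=w_j(O\cup\{j\})=\Pr(\text{the chain visits $j$ before any visit to $O$}),\\
\pi_{lj}(O)&=\Pr(\text{the chain started at $l$ visits $j$ before any visit to $O$}).
\end{align*}
Then $u_j(O)$ is nonincreasing in $O$, $\pi_{jj}(O)=1$, and $\pi_{lj}(O)=0$ for $l\in O$.

The main example is the \emph{Holm graph}, with $w_j>0$, $\sum_jw_j=1$ and $g_{lk}=w_k/(1-w_l)$ for $k\ne l$. For this graph
\begin{equation}\label{eq:holm}
u_j(O)=\frac{w_j}{w_j+\sum_{k\in O}w_k},
\end{equation}
which equals $1/(|O|+1)$ when the weights are equal.

\section{Single-step Procedure}\label{sec:ss}

\subsection{Main Idea}

We separate two roles of a $p$-value. It can be small enough for its own hypothesis to be rejected, or it can merely be small enough to \emph{support} the rejection of others. The hypotheses that give no support form a set $O$, and each remaining hypothesis is tested at the level it would have if it competed only with $O$.

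Our recurring toy example has $m=4$, $\alpha=0.05$ and
\[
(P_1,P_2,P_3,P_4)=(0.016,\ 0.030,\ 0.040,\ 0.200).
\]
The hybrid procedure passes $0.200>a_1$ and $0.040>a_2=0.0375$, and stops at $0.030\le a_3=0.05\cdot 2/3$. So $O=\{3,4\}$. It rejects $H_1$ because $0.016\le0.05/3$, and $H_2$ gives support without being rejected.

Support must be paid for, and the payment comes from double counting. A Bonferroni-type bound counts every false rejection, although the FWER counts only the first. A hypothesis can therefore give up part of its budget whenever another one is already rejected. We spend that part on a wider support threshold.

\subsection{The Support Threshold}

For $l\in K\subseteq F$, define
\[
\kappa_l(K)=\min\left\{1,\ w_l(K)+\min_{k:\,g_{lk}(K)>0}\frac{w_k(K)}{g_{lk}(K)}\right\},
\]
where an empty minimum is $+\infty$. For the Holm graph, $\kappa_l(F)=1$.

Given constants $\kappa=(\kappa_j)$ in $[0,1]$, the rejection and support thresholds are
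\begin{equation}\label{eq:ab}
b_j(O)=\alpha u_j(O),\qquad
a_j(O)=\max\left\{b_j(O),\ \frac{b_j(O)+\alpha\kappa_j}{2}\right\}.
\end{equation}
Both are nonincreasing in $O$. Call $O\subseteq I$ \emph{feasible for $I$} if $P_j\le a_j(O)$ for all $j\in I\setminus O$.

\begin{lemma}\label{lem:O}
Every $I\subseteq F$ has a feasible set $O_I$ that is contained in all its feasible sets. It is found by starting from $O=\emptyset$ and adding to $O$ any $j\in I\setminus O$ with $P_j>a_j(O)$, until none is left. Put
\[
R_I=\{j\in I\setminus O_I: P_j\le b_j(O_I)\}.
\]
\begin{enumerate}
\item[(a)] Lowering $p$-values or raising $\kappa$ can only shrink $O_I$ and enlarge $R_I$.
\item[(b)] If $I\subseteq K$, then $O_I\subseteq O_K\cap I$ and $R_K\cap I\subseteq R_I$.
\item[(c)] If $l\in I\setminus O_I$, then $O_{I\setminus\{l\}}=O_I$ and $R_{I\setminus\{l\}}=R_I\setminus\{l\}$.
\end{enumerate}
\end{lemma}

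The \emph{single-step procedure} takes $\kappa_j=\kappa_j(F)$ and rejects $R_F$. It evaluates $O(m^2)$ weights $u_j(O)$, each of which takes polynomial time. By part (b), it rejects $H_j$ only if $R_I\ne\emptyset$ for every $I\ni j$. It is therefore a shortcut for closed testing with the local tests $\ind\{R_I\neq\emptyset\}$, and we only need to bound $\Pr(R_N\ne\emptyset)$.

\begin{lemma}\label{lem:dom}
The single-step procedure rejects every hypothesis rejected by the Bonferroni-based graphical procedure. For the Holm graph with equal weights, it is the hybrid procedure \eqref{eq:hyb}.
\end{lemma}

\subsection{The Error Budget}

The constants $\kappa_l$ enter the proof through one condition:
\begin{equation}\label{eq:C}
\kappa_l\,\pi_{lj}(O)\le u_j(O)\quad\text{for all $O\subseteq N$ and distinct $l,j\in N\setminus O$.}\tag{C}
\end{equation}

\begin{lemma}\label{lem:C}
If $N\subseteq K\subseteq F$, the constants $\kappa_l(K)$ satisfy \eqref{eq:C}.
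\end{lemma}

Fix $l\in N$ with $w_l(N)>0$. We build a statistic $E_l$ whose thresholds depend only on the other true hypotheses. Put
\[
U_l=u_l(O_{N\setminus\{l\}}),\qquad V_l=\max\{U_l,\kappa_l\},\qquad
B_l=\alpha U_l,\qquad A_l=\alpha\,\frac{U_l+V_l}{2}.
\]
Here $U_l\ge w_l(N)>0$, and $B_l$ and $A_l$ are the thresholds \eqref{eq:ab} at $O=O_{N\setminus\{l\}}$. Define
\begin{equation}\label{eq:E}
\theta_l=\ind\{R_{N\setminus\{l\}}\ne\emptyset\}\,\frac{U_l+V_l}{2V_l},\qquad
E_l=\theta_l\frac{\ind\{P_l\le A_l\}}{A_l}+(1-\theta_l)\frac{\ind\{P_l\le B_l\}}{B_l}.
\end{equation}
The whole budget of $H_l$ stays at its rejection threshold unless the other true hypotheses already produce a rejection. In that case, at least half of it moves to the support threshold. If $w_l(N)=0$, set $E_l=0$.

\begin{lemma}\label{lem:mean}
Under Assumption \ref{as}, $\mathbb{E}(E_l)\le1$ for every $l\in N$.
\end{lemma}

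\begin{lemma}\label{lem:cover}
If \eqref{eq:C} holds and $P_j>0$ for all $j\in N$, then
\[
\ind\{R_N\ne\emptyset\}\le\alpha\sum_{l\in N}w_l(N)E_l.
\]
\end{lemma}

In the toy example with all hypotheses true, $w_l(N)=1/4$ and $\alpha(E_1,\ldots,E_4)=(3,1,0,0)$. The rejected hypothesis covers three quarters of the error, and its supporter covers exactly the rest. Taking expectations in Lemma \ref{lem:cover} gives the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, the single-step procedure controls the FWER at level $\alpha$, for every graph, every $m$ and every $\alpha\in(0,1)$. In particular, so does the hybrid procedure \eqref{eq:hyb}.
\end{theorem}

Combining \eqref{eq:holm} and \eqref{eq:ab} gives a weighted hybrid procedure that is monotone in the $p$-values and improves the weighted Holm procedure. The theorem also gives an adaptive Bonferroni procedure that needs no correction for positive dependence.

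\begin{corollary}\label{cor:ad}
Let $W$ be the number of $p$-values above $\alpha/2$. Under Assumption \ref{as}, rejecting all $H_j$ with $P_j\le\alpha/(W+1)$ controls the FWER at level $\alpha$.
\end{corollary}

\section{Iterative Procedure}\label{sec:it}

The constants $\kappa_l(F)$ can be small when some initial weights are zero. Suppose, for instance, that one primary hypothesis carries all the weight and passes it to several secondary hypotheses joined by a Holm graph. The secondary hypotheses have $\kappa_l(F)=0$. Once the primary hypothesis is deleted, their constants equal $1$.

This suggests repeating the procedure. Start with $K_0=F$. Compute $R_{K_d}$ with the constants $\kappa_l(K_d)$, reject it, and put $K_{d+1}=K_d\setminus R_{K_d}$. Stop when nothing new is rejected, which happens after at most $m$ rounds with rejections. The first round is the single-step procedure.

\begin{theorem}\label{thm:it}
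Under Assumption \ref{as}, the iterative procedure controls the FWER at level $\alpha$.
\end{theorem}

\section{Optimality of the Constants}\label{sec:opt}

We return to equal weights and ask whether the constants \eqref{eq:hyb} can be raised. For $k\ge1$ and $0<x\le\alpha$, put $q=(\alpha-x)/(1-x)$, and define a law $Q_{k,x}$ of $k$ $p$-values as follows.
\begin{itemize}
\item With probability $q$, they are independent and uniform on $(0,\alpha)$.
\item With probability $1-q$, they are independent with density $x/\alpha$ on $(0,\alpha]$ and $(1-x)/(1-\alpha)$ on $(\alpha,1)$.
\end{itemize}

\begin{lemma}\label{lem:Q}
The law $Q_{k,x}$ has uniform margins and an $\mathrm{MTP}_2$ density, and it satisfies Assumption \ref{as}.
\end{lemma}

A procedure with $a_1=b_1=\alpha$ always errs in the first component. In the second, it faces independent $p$-values at the smaller effective level $x$. Constants tuned to the level $\alpha$ can be too large for the level $x$.

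\begin{theorem}\label{thm:opt}
Suppose $b_i\ge\alpha/i$ for all $i$, so that $\mathrm{SU}(a,b)$ rejects whatever Hochberg's procedure rejects. Then $\mathrm{SU}(a,b)$ controls the FWER at level $\alpha$ for all laws satisfying Assumption \ref{as} if and only if
\[
b_i=\frac\alpha i\quad(1\le i\le m)\qquad\text{and}\qquad a_i\le\frac{i+1}{2i}\,\alpha\quad(1\le i<m).
\]
Otherwise, the level is exceeded when the true hypotheses have a suitable law $Q_{k,x}$ and the false hypotheses have $p$-value zero.
\end{theorem}

Every valid procedure in Theorem \ref{thm:opt} thus rejects a subset of what the hybrid procedure rejects. Any recalibration that raises one of the constants, whether exactly or by higher-order terms in $\alpha$, loses the guarantee. For Rom's procedure the excess is explicit.

\begin{corollary}\label{cor:rom}
For every $m\ge3$ and $\alpha\in(0,1)$, Rom's procedure has FWER $\alpha+\alpha^2(1-\alpha)/16$ when three true hypotheses have law $Q_{3,\alpha/2}$ and all other $p$-values are zero.
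\end{corollary}

\section{Numerical Examples}\label{sec:ex}

Take $\alpha=0.05$. In the toy example, the Simes test of all four hypotheses does not reject, so Hochberg's and Hommel's procedures reject nothing. By Theorem \ref{thm:main}, the rejection of $H_1$ by the hybrid procedure is justified under the assumption that justifies those two procedures.

For a graph that is not of Holm type, let $w=(1/2,1/4,1/4)$, $g_{12}=g_{13}=1/2$ and $g_{21}=g_{31}=1$. Then $\kappa(F)=(1,3/4,3/4)$. Suppose that $(P_1,P_2,P_3)=(0.040,0.024,0.200)$. All thresholds at $O=\emptyset$ equal $0.05$, so $3$ joins $O$. Table \ref{tab:ex} shows that $\{3\}$ is feasible and that $H_2$ is rejected. The weighted Simes test of the full intersection compares $0.024$, $0.040$ and $0.200$ with $0.0125$, $0.0375$ and $0.05$. It does not reject, so closed testing with weighted Simes tests rejects nothing.

\begin{table}[!htbp]
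\caption{The single-step procedure at $O=\{3\}$.}\label{tab:ex}
\centering
\begin{tabular}{cccccl}
\toprule
$j$ & $P_j$ & $u_j(O)$ & $b_j(O)$ & $a_j(O)$ & Outcome\\
\midrule
1 & 0.040 & 3/4 & 0.0375 & 0.04375 & gives support\\
2 & 0.024 & 1/2 & 0.0250 & 0.03125 & rejected\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

We have shown that the hybrid procedure controls the FWER under positive regression dependence. Whenever that assumption is the reason for using Hochberg's procedure, the hybrid procedure can replace it without losing a rejection. The same is not true of Rom's procedure. The construction carries over to arbitrary graphs without enumerating intersection hypotheses.

The results have limits. Theorem \ref{thm:opt} gives optimality within the class $\mathrm{SU}(a,b)$, and we make no optimality claim for general graphs. The hybrid procedure does not dominate Hommel's: at level $0.05$ with $p$-values $(0.012,0.039,0.039,0.039,0.200)$, only Hommel's procedure rejects $H_1$. The law that defeats Rom's procedure is not Gaussian, so that procedure may still be valid in narrower models. Finally, Assumption \ref{as} need not hold for two-sided normal tests with arbitrary correlations, and our results do not cover them.

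\appendix
\section*{Supplementary Material}

\begin{proof}[Proof of Proposition \ref{prop:br}]
We repeat the known argument for completeness. Let $t_1<\cdots<t_r$ be those values of $\tau$ with $\Pr(P_j\le t_k)>0$. If there are none, the expectation is zero. Put $D_k=\{\tau\ge t_k\}$ and $D_{r+1}=\emptyset$, which are decreasing sets. Since $\Pr(P_j\le t_k)\le t_k$, the expectation is at most
\[
\sum_{k=1}^r\Pr(\tau=t_k\mid P_j\le t_k)
=\sum_{k=1}^r\left\{\Pr(D_k\mid P_j\le t_k)-\Pr(D_{k+1}\mid P_j\le t_k)\right\}.
\]
For $k<r$, Assumption \ref{as} gives $\Pr(D_{k+1}\mid P_j\le t_k)\ge\Pr(D_{k+1}\mid P_j\le t_{k+1})$. The sum is therefore at most $\Pr(D_1\mid P_j\le t_1)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:O}]
The algorithm stops at a feasible set. Let $O'$ be any feasible set, and suppose that the current set $O$ is contained in $O'$. If $j\in I\setminus O'$, then $P_j\le a_j(O')\le a_j(O)$, so $j$ is not added. By induction, the output is contained in $O'$.

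(a) A feasible set stays feasible when $p$-values are lowered or $\kappa$ is raised. So $O_I$ can only shrink, and the thresholds $b_j(O_I)$ can only grow.

(b) If $j\in I\setminus O_K$, then $P_j\le a_j(O_K)\le a_j(O_K\cap I)$. Hence $O_K\cap I$ is feasible for $I$ and contains $O_I$. If moreover $j\in R_K$, then $j\notin O_I$ and $P_j\le b_j(O_K)\le b_j(O_I)$.

(c) By (b), $O_{I\setminus\{l\}}\subseteq O_I$. Hence $P_l\le a_l(O_I)\le a_l(O_{I\setminus\{l\}})$, so $O_{I\setminus\{l\}}$ is feasible for $I$. The two sets are therefore equal, and the claim about $R$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
Let $R$ be the set rejected by the Bonferroni-based procedure. Each $j\in R$ satisfies $P_j\le\alpha w_j(K)$ for some $K\supseteq(F\setminus R)\cup\{j\}$, and hence $P_j\le b_j(F\setminus R)$. So $F\setminus R$ is feasible. It follows that $O_F\subseteq F\setminus R$ and $R\subseteq R_F$.

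For the equally weighted Holm graph, the thresholds \eqref{eq:ab} are the constants \eqref{eq:hyb} with $i=|O|+1$. The condition $P_{(m-i+1)}\le a_i$ says that at most $i-1$ $p$-values exceed $a_i$. A feasible set of size $i-1<m$ implies this condition. Conversely, the condition makes $\{j:P_j>a_i\}$ a feasible set of size at most $i-1$. Thus the hybrid procedure stops at $i=|O_F|+1$ if $O_F\neq F$, and both procedures reject nothing if $O_F=F$. In the first case, each $j\in O_F$ was added with $P_j>a_{i'}\ge b_i$ for some $i'<i$. So $R_F=\{j:P_j\le b_i\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
Fix $O\subseteq N$ and distinct $l,j\in N\setminus O$, and suppress the argument $O$. We have $O\cup\{j\}\subseteq K\setminus\{l\}$. The strong Markov property, at the first visit to $K$ and to $K\setminus\{l\}$ respectively, gives
\begin{equation}\label{eq:markov}
u_j=\sum_{k\in K}w_k(K)\pi_{kj},\qquad
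\pi_{lj}=\sum_{k\in K\setminus\{l\}}g_{lk}(K)\pi_{kj}.
\end{equation}
Put $\mu=\kappa_l(K)-w_l(K)\ge0$. By definition, $w_k(K)\ge\mu g_{lk}(K)$ for all $k\in K\setminus\{l\}$. Hence $u_j\ge w_l(K)\pi_{lj}+\mu\pi_{lj}=\kappa_l(K)\pi_{lj}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
We may assume $w_l(N)>0$. By Lemma \ref{lem:O}(a), $U_l$ and $\ind\{R_{N\setminus\{l\}}\ne\emptyset\}$ are nonincreasing functions of $P_N$. The quantities $A_l$, $B_l$ and $U_l/V_l$ are nondecreasing functions of $U_l$. So $A_l$, $B_l$ and $\theta_l$ are nonincreasing in $P_N$. They take finitely many values, with $0<B_l\le A_l\le\alpha$ and $0\le\theta_l\le1$.

For fixed $s\in(0,1)$, let $\tau_s=A_l$ if $s\le\theta_l$, and $\tau_s=B_l$ otherwise. Lowering $p$-values raises $A_l$ and $B_l$ weakly, and can switch $\tau_s$ only from $B_l$ to $A_l\ge B_l$. Hence $\tau_s$ is nonincreasing in $P_N$. Since
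\[
E_l=\int_0^1\frac{\ind\{P_l\le\tau_s\}}{\tau_s}\,ds,
\]
Proposition \ref{prop:br} and Tonelli's theorem give $\mathbb{E}(E_l)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The right side is nonnegative, so suppose that $r=|R_N|\ge1$. Write $O=O_N$, $u_j=u_j(O)$ and $\pi_{lj}=\pi_{lj}(O)$. Each $j\in R_N$ has $u_j\ge P_j/\alpha>0$. The first identity in \eqref{eq:markov}, with $K=N$, gives
\[
1=\sum_{l\in N\setminus O}w_l(N)\frac{\pi_{lj}}{u_j}.
\]
Averaging over $j\in R_N$, we obtain
\begin{equation}\label{eq:avg}
1=\sum_{l\in N\setminus O}w_l(N)h_l,\qquad h_l=\frac1r\sum_{j\in R_N}\frac{\pi_{lj}}{u_j}.
\end{equation}
It suffices to show that $h_l\le\alpha E_l$ for every $l\in N\setminus O$ with $w_l(N)>0$.

Fix such an $l$. By Lemma \ref{lem:O}(c), $O_{N\setminus\{l\}}=O$ and $R_{N\setminus\{l\}}=R_N\setminus\{l\}$. Therefore $U_l=u_l$ and $P_l\le A_l$. Moreover, $P_l\le B_l$ exactly when $l\in R_N$.

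Let $j\in R_N\setminus\{l\}$. A chain that reaches $l$ before $O$, and from there reaches $j$ before $O$, has reached $j$ before $O$. The strong Markov property thus gives $u_l\pi_{lj}\le u_j$. Together with \eqref{eq:C}, this yields
\begin{equation}\label{eq:ratio}
\pi_{lj}/u_j\le1/V_l.
\end{equation}
When $R_N\setminus\{l\}\ne\emptyset$, definition \eqref{eq:E} gives
\[
\frac{\alpha\theta_l}{A_l}=\frac1{V_l},\qquad
\frac{\alpha(1-\theta_l)}{B_l}=\frac12\left(\frac1{U_l}-\frac1{V_l}\right).
\]
There are three cases.
\begin{enumerate}
\item If $R_N=\{l\}$, then $\theta_l=0$ and $h_l=1/U_l=\alpha E_l$.
\item If $l\notin R_N$, then \eqref{eq:ratio} gives $h_l\le1/V_l=\alpha E_l$.
\item If $l\in R_N$ and $r\ge2$, then \eqref{eq:ratio} and $U_l\le V_l$ give
\[
h_l\le\frac1r\left(\frac1{U_l}+\frac{r-1}{V_l}\right)\le\frac12\left(\frac1{U_l}+\frac1{V_l}\right)=\alpha E_l.
\]
\end{enumerate}
Substituting these bounds in \eqref{eq:avg} completes the proof.
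\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:it}]
For $l\in N$, put $\kappa_l^*=\max\{\kappa_l(K):N\subseteq K\subseteq F\}$. These constants are not random, and they satisfy \eqref{eq:C} by Lemma \ref{lem:C}. Let $R_N^*$ and $E_l^*$ be computed with them.

Suppose that the iterative procedure rejects a true hypothesis, and let $d$ be the first round in which it does. Then $N\subseteq K_d$, so $\kappa_l(K_d)\le\kappa_l^*$ for all $l\in N$. Lemma \ref{lem:O}(b) followed by Lemma \ref{lem:O}(a) gives $\emptyset\ne R_{K_d}\cap N\subseteq R_N^*$. The $p$-values of true hypotheses are almost surely positive. By Lemmas \ref{lem:cover} and \ref{lem:mean},
\[
\mathrm{FWER}\le\Pr(R_N^*\ne\emptyset)\le\alpha\sum_{l\in N}w_l(N)\,\mathbb{E}(E_l^*)\le\alpha.
\]
The single-step procedure is the first round, and Lemma \ref{lem:dom} identifies the hybrid procedure as a special case.
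\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ad}]
If $W=m$, nothing is rejected. Otherwise put $i=W+1\le m$. In \eqref{eq:hyb} we have $a_i>\alpha/2$, so at most $i-1$ $p$-values exceed $a_i$. The hybrid procedure stops no later than step $i$, and rejects all $H_j$ with $P_j\le\alpha/i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Each margin has a constant density on $(0,\alpha]$ and on $(\alpha,1)$, and gives the first interval mass $q+(1-q)x=\alpha$. It is therefore uniform. Let $f$ be the marginal density of the second component. The joint density is
\[
\left[1-q+qx^{-k}\,\ind\{\textstyle\max_jp_j\le\alpha\}\right]\prod_jf(p_j).
\]
If two points lie in $[0,\alpha]^k$, so do their coordinatewise maximum and minimum. If one of them does, so does the minimum. Hence the density is $\mathrm{MTP}_2$.

Given $P_j=t$, the first component has probability $q/\alpha$ if $t\le\alpha$, and zero otherwise. The other $p$-values are stochastically smaller in the first component than in the second. So $\Pr(P_N\in D\mid P_j=t)$ is nonincreasing in $t$ for every decreasing set $D$. Its average over $(0,t]$ is then nonincreasing too.
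\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Under the stated conditions, any rejection made at step $i$ is also made by the hybrid procedure. For $i<m$, this is because the hybrid procedure stops no later than step $i$. For $i=m$, it is because the hybrid procedure rejects every $H_j$ with $P_j\le\alpha/m$. Theorem \ref{thm:main} gives sufficiency.

For necessity, suppose that the procedure is valid. Take $k\le m$ true hypotheses and set the other $p$-values to zero. By monotonicity of the constants, an error occurs whenever, for some $i$, at most $i-1$ $p$-values exceed $a_i$ and some true $p$-value is at most $b_i$. Taking $i=k$, an error occurs in particular if the smallest true $p$-value is at most $b_k$.

\emph{Step 1: $a_1=b_1=\alpha$.} Take two independent uniform $p$-values, that is, the law $Q_{2,\alpha}$. The event that the smaller is at most $\alpha/2$ or both are at most $\alpha$ has probability $\alpha$, and it causes an error. If $a_1>\alpha$, an error also occurs when the smaller lies in $(\alpha/2,\alpha]$ and the larger in $(\alpha,a_1]$. This is a disjoint event of positive probability. Hence $a_1\le\alpha\le b_1\le a_1$, and all constants are at most $\alpha$.

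\emph{Step 2: reduction to the second component.} Let the true $p$-values have law $Q_{k,x}$, and let $s(x)$ be the error probability in the second component. By Step 1, an error is certain in the first component. Since $\alpha=q+(1-q)x$,
\begin{equation}\label{eq:s}
\mathrm{FWER}-\alpha=(1-q)\{s(x)-x\}.
\end{equation}
Validity therefore requires $s(x)\le x$ for all $x\in(0,\alpha]$.

\emph{Step 3: $b_k=\alpha/k$.} As $x\downarrow0$,
\[
s(x)\ge1-(1-xb_k/\alpha)^k=(kb_k/\alpha)\,x+O(x^2).
\]
Thus $b_k\le\alpha/k$, and equality holds, for every $k\le m$.

\emph{Step 4: the bound on $a_i$.} Let $1\le i<m$, $k=i+1$ and $c=a_i/\alpha\in[1/i,1]$. An error occurs if some true $p$-value is at most $\alpha/k$. It also occurs on the disjoint event that two true $p$-values lie in $(\alpha/k,c\alpha]$, the smaller of them is at most $\alpha/i$, and the other $i-1$ exceed $\alpha$. Therefore
\[
s(x)\ge1-\Big(1-\frac xk\Big)^k+\binom k2x^2(1-x)^{k-2}\left\{\Big(c-\frac1k\Big)^2-\Big(c-\frac1i\Big)^2\right\}.
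\]
Using $\binom k2=ik/2$ and $1/i-1/k=1/(ik)$, the right side equals
\[
x+\frac{ik}2\left(\frac{2c}{ik}-\frac1{i^2}\right)x^2+O(x^3)
=x+\left(c-\frac{i+1}{2i}\right)x^2+O(x^3).
\]
Letting $x\downarrow0$ gives $c\le(i+1)/(2i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rom} and of Table \ref{tab:fwer}]
Take three true hypotheses and consider the step-up procedure whose first three constants are $\alpha$, $\alpha/2$ and $\rho\alpha$, with $\rho\le1/2$. Work in the second component of $Q_{3,x}$. Given that zero, one, two or three true $p$-values are at most $\alpha$, the error probabilities are
\[
0,\qquad\rho,\qquad1-(1-\rho)^2+(1/2-\rho)^2=\rho+1/4,\qquad1.
\]
Hence $s(x)=3\rho x(1-x)+\tfrac34x^2(1-x)+x^3$. We now apply \eqref{eq:s} with $1-q=(1-\alpha)/(1-x)$. For Rom's procedure, $\rho=1/3+\alpha/12$, and the FWER is $\alpha+(1-\alpha)x(\alpha-x)/4$. Setting $x=\alpha/2$ proves the corollary. For Hochberg's procedure, $\rho=1/3$, and the FWER is $\alpha-(1-\alpha)x^2/4$.

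For the hybrid procedure, the four conditional probabilities are
\[
0,\qquad\tfrac13,\qquad1-\left(\tfrac23\right)^2+\left(\tfrac34-\tfrac13\right)^2-\left(\tfrac14\right)^2=\tfrac23,\qquad1.
\]
So $s(x)=x$ and the FWER is $\alpha$. The two rows of Table \ref{tab:fwer} correspond to $x=\alpha$ and $x=\alpha/2$.
\end{proof}

\end{document}
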